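\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\DMp}{\Delta_{M,p}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dom}{dom}

\title{$\boldsymbol{L^p}$ spectrum and heat dynamics of locally symmetric spaces without continuation of Eisenstein series}
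\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorems of Ji and Weber on the $L^p$ spectrum and the $L^p$ heat semigroup of a non-compact arithmetic locally symmetric space. The $L^p$ eigenfunctions, $p<2$, are obtained from a convergent Eisenstein series by means of a Neumann series and linear algebra. Neither the meromorphic continuation of Eisenstein series nor the theory of cuspidal exponents enters the construction. The argument also removes the exceptional set from the original statement, covers $p=1$, and applies to every proper rational parabolic subgroup.

\medskip
\noindent{\em Keywords:} Arithmetic quotients, $L^p$ eigenfunctions, constant terms, heat semigroup, subspace chaos.
\end{abstract}

\section{Introduction}

The purpose of this paper is to construct, by elementary means, eigenfunctions of the $L^p$ Laplacian $\DMp$ on a non-compact locally symmetric space $M=\Gamma\backslash X$. Here $X$ is a symmetric space of non-compact type and of any rank, and $\Gamma$ is a torsion free arithmetic subgroup of a semisimple $\Q$-group $\bG$.

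We begin with the earlier work. Parabolic regions in the $L^p$ spectrum were found by Davies, Simon and Taylor \cite{DST} for hyperbolic manifolds, by Taylor \cite{Ta} for symmetric spaces, and by Weber \cite{We} for arithmetic quotients of $\Q$-rank one. Ji and Weber showed, first in rank one \cite{JW1} and then in general \cite{JW2}, that such a region is essentially filled with eigenvalues when $p<2$. For a proper rational parabolic subgroup $\bQ$, with half sum of positive roots $\rho_{\bQ}$, put
\[
 \mathcal P_{M,p}(\rho_{\bQ})=\Big\{\|\rho_{\bQ}\|^2-z^2 : z\in\C,\ |\re z|\le \|\rho_{\bQ}\|\,\big|\tfrac2p-1\big|\Big\}.
\]
The central assertion of \cite{JW2} is that for minimal $\bQ$ and $1<p<2$ the interior points of this region, apart from a discrete set, are eigenvalues of $\DMp$. Chaotic behavior of the shifted heat semigroup is then deduced from the holomorphic dependence of the eigenfunctions on the eigenvalue.

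The eigenfunctions of \cite{JW2} are Eisenstein series outside their domain of convergence. The proof therefore rests on Langlands' meromorphic continuation \cite{La}, on the expression of the constant terms by continued intertwining operators \cite{HC}, and on the estimate of an automorphic form by its cuspidal data \cite[Lemma I.4.1]{MW}. Bernstein and Lapid \cite{BL} have since found a much softer proof of the continuation. It has two halves. A uniqueness theorem characterizes the Eisenstein series as the solution of a system of linear equations, and a finiteness theorem confines the solutions to a holomorphic family of finite dimensional spaces.

Our starting point is that the spectral problem asks only for \emph{some} non-zero solution, so that the uniqueness half can be dropped. A very crude system then suffices: a mean value property, and a difference equation for the constant terms along maximal parabolic subgroups. A convergent Eisenstein series solves this system (Lemma \ref{lem:eisenstein}). Finiteness follows from one contraction estimate (Lemma \ref{lem:finite}), which we prove directly in the space of functions with the desired growth. Thus no separate upper bound is needed, and linear algebra gives a solution for every parameter (Proposition \ref{prop:main}). The arithmetic input consists of the covering of $M$ by Siegel sets and the Bruhat decomposition. We obtain the following two results.

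\medskip
\noindent{\bf Theorem \ref{thm:spectrum}.} {\it Let $\bQ$ be any proper rational parabolic subgroup of $\bG$.
\begin{itemize}
\item[\textup{(a)}] For $1\le p<2$, every interior point of $\mathcal P_{M,p}(\rho_{\bQ})$ is an eigenvalue of $\DMp$.
\item[\textup{(b)}] For $2\le p<\infty$, the eigenvalues of $\DMp$ form a discrete subset of $[0,\infty)$.
\item[\textup{(c)}] For $1\le p<\infty$, the spectrum $\sigma(\DMp)$ contains $\mathcal P_{M,p}(\rho_{\bQ})$.
\end{itemize}}

\noindent{\bf Theorem \ref{thm:dynamics}.} {\it Put $c_p=\frac4p\big(1-\frac1p\big)\min_{\bQ\ne\bG}\|\rho_{\bQ}\|^2$.
\begin{itemize}
\item[\textup{(a)}] For $1\le p<2$ and $c>c_p$, the semigroup $e^{-t(\DMp-c)}$ is subspace chaotic.
\item[\textup{(b)}] For $2\le p<\infty$, there is no $c\in\R$ for which it is subspace chaotic.
\end{itemize}}

These statements contain the two main theorems of \cite{JW2}. The case $p=2$ of Theorem \ref{thm:spectrum}(b) is a classical theorem of the $L^2$ theory \cite{BG,Mu}. We quote it, as does \cite{JW2}, and nothing else in this paper depends on it. Part (c) places in the spectrum all the parabolic regions that appear in the conjecture of \cite{JW2} on $\sigma(\DMp)$. We do not consider the opposite inclusion, and we do not identify our eigenfunctions with continued Eisenstein series.

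Several of the ideas used below are borrowed. Holomorphic linear systems, and their reduction to finite dimensions by an operator of the form ``small plus finite rank'', are taken from Bernstein's method \cite{BL}. Point-pair invariants are due to Selberg \cite{Se}. The unfolding of constant terms, and the approximation of a function by its constant term, are classical \cite{HC,La}. The passage from eigenfunctions to chaos follows \cite{GS,DSW,BM}. What we add is the choice of the system and of the weighted space, and the observation that uniqueness can be dispensed with.

\section{Preliminaries}

\subsection{The $\boldsymbol{L^p}$ heat semigroup}\label{sec:heat}

Let $\Delta=-\operatorname{div}\operatorname{grad}$. On a complete Riemannian manifold $M$ the heat semigroup of $L^2(M)$ induces consistent, strongly continuous semigroups on the spaces $L^p(M)$, $1\le p<\infty$, see \cite[Theorem 1.4.1]{Da}. Their generators are written $-\DMp$. The operator $\DMp$ is closed and agrees with $\Delta$ on $C_c^\infty(M)$. For $1<p<\infty$ its adjoint is $\Delta_{M,p'}$, where $\frac1p+\frac1{p'}=1$, so these two operators have the same spectrum. If $M$ has finite volume and $p\ge2$, then $L^p(M)$ embeds continuously in $L^2(M)$. In this case $e^{-t\DMp}$ and $\DMp$ are restrictions of $e^{-t\Delta_{M,2}}$ and $\Delta_{M,2}$.

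\subsection{Locally symmetric spaces}

Let $\bG$ be a connected semisimple algebraic group over $\Q$, let $G=\bG(\R)$ have Lie algebra $\fg$, and give the symmetric space $X$ of $G$ the Killing metric. Let $\Gamma\subset\bG(\Q)$ be a torsion free arithmetic subgroup such that $M=\Gamma\backslash X$ is not compact. Functions on $M$ are viewed as $\Gamma$-invariant functions on $X$. The letter $C$ stands for positive constants that may change from line to line.

\subsubsection{Roots and Siegel sets}

Fix a minimal rational parabolic subgroup $\bP$ and a maximal $\Q$-split torus $\mathbf S\subset\bP$. Let $P=\bP(\R)=NAM_{\bP}$ be the Langlands decomposition with $A=\mathbf S(\R)^0=\exp\fa$, and let $\fa^+$ be the closed positive chamber. By reduction theory \cite[Th\'eor\`eme 13.1]{Bo1} there are a finite set $\mathcal C\subset\bG(\Q)$, a compact set $\omega\subset NM_{\bP}$ and a point $x_0\in X$, whose Cartan involution is $-1$ on $\fa$, such that
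\begin{equation}\label{eq:siegel}
 X=\Gamma\,\mathcal C\,\mathcal S,\qquad \mathcal S=\omega\exp(\fa^+)\,x_0 .
\end{equation}
(The usual translate of the chamber has been absorbed into $x_0$.) In the horocyclic coordinates attached to a rational parabolic subgroup $\bQ$, the volume element depends on the coordinate $H\in\fa_{\bQ}$ through the factor $e^{-2\rho_{\bQ}(H)}$, and
\begin{equation}\label{eq:laplace}
 \Delta\, e^{2s\rho_{\bQ}(H)}=4\|\rho_{\bQ}\|^2s(1-s)\,e^{2s\rho_{\bQ}(H)} .
\end{equation}
Both facts are read off from the form of the metric \cite[Proposition 4.3]{Bo2}.

From now on $\alpha$ denotes a simple $\Q$-root, and $(H_\alpha)$ is the basis of $\fa$ dual to the simple roots. The eigenvalues of $\ad H_\alpha$ are integers. Let $\fu_\alpha$ be the sum of its positive eigenspaces. Then $U_\alpha=\exp\fu_\alpha\subset N$ is the unipotent radical of a maximal rational parabolic subgroup containing $P$, and $\exp(\R H_\alpha)$ centralizes $P/U_\alpha$. The trace of $\ad H_\alpha$ on $\fu_\alpha$ is the positive integer
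\[
 d_\alpha=2\rho_{\bP}(H_\alpha).
\]
Arithmetic subgroups of unipotent $\Q$-groups are cocompact. For a locally bounded Borel function $f$ on $M$ and $\kappa\in\mathcal C$ we can therefore form the \emph{constant term}
\[
 f_{\kappa,\alpha}(x)=\int_{(\kappa^{-1}\Gamma\kappa\cap U_\alpha)\backslash U_\alpha}f(\kappa ux)\,du\qquad(x\in X),
\]
where $du$ is the invariant probability measure.

\subsubsection{A height function}

Let $G$ act on the exterior algebra $V=\bigwedge\fg$ through $\Ad$. The Killing form and the Cartan involution at $x_0$ define a Euclidean norm on $V$. It is invariant under the stabilizer of $x_0$, and $A$ acts by symmetric operators. Choose a $\Gamma$-stable lattice $L\subset V$ of rational vectors, and put
\[
 h_\xi(gx_0)=\|g^{-1}\xi\|^{-1}\quad(0\ne\xi\in V),\qquad W=\max_{0\neq\xi\in L}h_\xi .
\]
Since $h_{g\xi}(gx)=h_\xi(x)$, the height $W$ is a function on $M$.

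\begin{lemma}\label{lem:height}
\begin{itemize}
\item[\textup{(a)}] The function $\log W$ is Lipschitz.
\item[\textup{(b)}] $C^{-1}e^{2\rho_{\bP}(H)}\le W(\kappa w\exp(H)x_0)\le Ce^{2\rho_{\bP}(H)}$ for $\kappa\in\mathcal C$, $w\in N\omega$, $H\in\fa^+$.
\item[\textup{(c)}] $\inf W>0$, and $W^\sigma\in L^1(M)$ for $\sigma<1$.
\item[\textup{(d)}] $\sum_{0\ne\xi\in L}h_\xi^\sigma\le C_\sigma W^\sigma$ for $\sigma>\dim V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Two points at distance $r$ can be written as $gx_0$ and $g\exp(Y)x_0$ with $\|Y\|=r$, and $\exp(\pm Y)$ has norm at most $e^{Cr}$ on $V$.

(b) As $\kappa^{-1}\Gamma\kappa\cap N$ is cocompact in $N$, we may confine $w$ to a compact subset of $P$. No eigenvalue of $\exp H$ on $V$ exceeds $e^{2\rho_{\bP}(H)}$. Hence for $0\ne\xi\in L$
\[
 \|\exp(-H)(\kappa w)^{-1}\xi\|\ge e^{-2\rho_{\bP}(H)}\|(\kappa w)^{-1}\xi\|\ge C^{-1}e^{-2\rho_{\bP}(H)} .
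\]
This is the upper bound. For the lower bound, fix $\xi\ne 0$ in $L$ on the rational line $\kappa\bigwedge^{\rm top}\operatorname{Lie}N$. The first inequality is then an equality, and $\|(\kappa w)^{-1}\xi\|$ is bounded.

(c) By \eqref{eq:siegel} and (b) we have $W\ge C^{-1}$ and $\int_MW^\sigma\le C\int_{\fa^+}e^{2(\sigma-1)\rho_{\bP}(H)}dH<\infty$.

(d) A lattice in $V$ whose shortest non-zero vector has length $\ell$ contains at most $C2^{j\dim V}$ vectors of length at most $2^j\ell$, by a packing argument. Apply this to $g^{-1}L$ and sum over $j\geq0$.
\end{proof}

\subsubsection{Point-pair invariants}

By a \emph{kernel} we mean a smooth $G$-invariant function $k$ on $X\times X$ that vanishes when $d(x,y)$ is large. The operator $kf(x)=\int_Xk(x,y)f(y)\,dy$ commutes with $G$, and so acts on functions on $M$. We call $k$ a \emph{mollifier} if $k\ge0$ and $k1=1$. By Lemma \ref{lem:height}(a), if $f$ is a Borel function with $|f|\le W^\sigma$, then $kf$ is smooth and
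\begin{equation}\label{eq:smooth}
 |kf|+|\nabla kf|+|\Delta kf|\le CW^\sigma .
\end{equation}
Here $C$ depends only on $k$ and on a bound for $|\sigma|$.

\begin{lemma}\label{lem:domain}
Let $1\le p<\infty$. If $f$ is smooth and $f$, $|\nabla f|$, $\Delta f$ lie in $L^p(M)$, then $f\in\dom(\DMp)$ and $\DMp f=\Delta f$.
\end{lemma}

\begin{proof}
Let $\chi_n\in C_c^\infty(M)$ be the result of applying a fixed mollifier to the indicator function of the ball of radius $n$ about a fixed point of $M$. On any compact set $\chi_n=1$ for large $n$, and $\chi_n$, $\nabla\chi_n$, $\Delta\chi_n$ are uniformly bounded by \eqref{eq:smooth}. Dominated convergence gives $\chi_nf\to f$ and $\Delta(\chi_nf)\to\Delta f$ in $L^p(M)$. Since $\DMp$ is closed, the claim follows.
\end{proof}

\section{Eigenfunctions of prescribed growth and the $\boldsymbol{L^p}$ spectrum}

Fix a proper rational parabolic subgroup $\bQ$ and put
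\[
 \lambda(s)=4\|\rho_{\bQ}\|^2s(1-s).
\]
Let $\fn_{\bQ}$ be the Lie algebra of its unipotent radical, and let $\xi_0\in L$ span $\bigwedge^{\rm top}\fn_{\bQ}$. If $\xi=g\xi_0$, $Q'=g\bQ(\R)g^{-1}$ and $\fn'=\Ad(g)\fn_{\bQ}$, then
\begin{equation}\label{eq:character}
 h_\xi(qx)=\big|\det\big(\Ad q\,|\,\fn'\big)\big|\,h_\xi(x)\qquad(q\in Q').
\end{equation}
As $Q'$ is transitive on $X$, this rule determines $h_\xi$ up to a factor. In particular $h_{\xi_0}$ is a multiple of $e^{2\rho_{\bQ}(H)}$. For a kernel $k$, the function $kh_\xi^s$ transforms under $Q'$ in the same way as $h_\xi^s$. Together with \eqref{eq:laplace} this gives
\begin{equation}\label{eq:selberg}
 \Delta h_\xi^s=\lambda(s)h_\xi^s,\qquad kh_\xi^s=\hat k(s)h_\xi^s\qquad(\xi\in G\xi_0),
\end{equation}
with an entire function $\hat k$ that does not depend on $\xi$. The kernel $\Delta_xk$ has transform $\lambda\hat k$. For mollifiers whose supports shrink to the diagonal, $\hat k\to1$ locally uniformly.

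We now write down our linear system. Fix $\varepsilon\in(0,1)$. For $s\in\C$ let $\mathcal B_s$ be the Banach space of Borel functions on $M$ for which
\[
 \|f\|_s=\sup_M|f|\,W^{-\re s-\varepsilon}
\]
is finite. For $t>0$ and a function $\varphi$ on $X$ put $\tau_{\alpha,t}\varphi(x)=\varphi(\exp(-tH_\alpha)x)$, and define the difference operator
\[
 \Pi_{\alpha,t}(s)=\prod_{\substack{i,j\in\Z_{\ge0}\\ i+j\le d_\alpha}}\big(1-e^{t(is+j(1-s))}\,\tau_{\alpha,t}\big).
\]

\begin{definition}
A function $f\in\mathcal B_s$ is called \emph{$s$-admissible} if
\begin{equation}\label{eq:system}
 kf=\hat k(s)f\qquad\text{and}\qquad \Pi_{\alpha,t}(s)f_{\kappa,\alpha}=0
\end{equation}
for all kernels $k$, all $\kappa\in\mathcal C$, all simple roots $\alpha$ and all $t>0$.
\end{definition}

The second equation is modelled on the constant term $ay^s+by^{1-s}$ of a Maass form on a hyperbolic surface.

\begin{lemma}\label{lem:eisenstein}
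For $\re s>\dim V$ the Eisenstein series $E_s=\sum_{\xi\in\Gamma\xi_0}h_\xi^s$ is holomorphic in $s$ and $s$-admissible.
\end{lemma}

\begin{proof}
Lemma \ref{lem:height}(d) gives holomorphy and $E_s\in\mathcal B_s$. It also justifies termwise integration, so the first equation in \eqref{eq:system} follows from \eqref{eq:selberg}.

For the second, write $U=U_\alpha$, $\fu=\fu_\alpha$, and split the sum $E_s(\kappa x)=\sum_{\xi\in\kappa^{-1}\Gamma\xi_0}h_\xi(x)^s$ into orbits of $\kappa^{-1}\Gamma\kappa\cap U$. To each $\xi$ in the sum belongs a rational parabolic subgroup $Q'$ as in \eqref{eq:character}, with Lie algebra $\fq'$. The stabilizer of $\xi$ in $U$ is $U\cap Q'$. After unfolding, the orbit of $\xi$ contributes to $(E_s)_{\kappa,\alpha}$ a constant multiple of the absolutely convergent integral
\[
 I(x)=\int_{(U\cap Q')\backslash U}h_\xi(ux)^s\,du .
\]
It suffices to show that one of the commuting factors of $\Pi_{\alpha,t}(s)$ annihilates $I$.

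The group $Q'$ contains $gPg^{-1}$ for some $g\in\bG(\Q)$. By the Bruhat decomposition, $g\in n\nu P$ with $n\in N$ and $\nu$ normalizing $A$ (see \cite[\S11]{Bo1} for both facts). Hence $nAn^{-1}\subset Q'$ and $Y=\Ad(n)H_\alpha\in\fq'$. Since $n$ normalizes $\fu$, the sum of the positive eigenspaces of $\ad Y$ is again $\fu$. Let $i$ and $j$ be the traces of $\ad Y$ on $\fu\cap\fn'$ and on $\fu/(\fu\cap\fq')$. They are non-negative integers with $i+j\le d_\alpha$. The Killing form makes $\fn'$ dual to $\fg/\fq'$, so the negative eigenvalues of $\ad Y$ on $\fn'$ add up to $-j$. The trace of $\ad Y$ on $\fn'$ is therefore $i-j$.

Put $b=\exp(tY)$. Then $b\in U\exp(tH_\alpha)$, and $I$ is $U$-invariant. The substitution $u\mapsto bub^{-1}$ has Jacobian $e^{tj}$ on $(U\cap Q')\backslash U$. With \eqref{eq:character} we find
\[
 I(\exp(tH_\alpha)x)=I(bx)=e^{tj}e^{ts(i-j)}I(x)=e^{t(is+j(1-s))}I(x).\qedhere
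\]
\end{proof}

The next lemma contains the main estimate of the paper.

\begin{lemma}\label{lem:finite}
Let $\Omega$ be a bounded open subset of $\{\re s>\frac12-\frac\varepsilon4\}$. There are points $x_1,\dots,x_r\in M$ and, for each $s\in\Omega$, linearly independent functions $\Phi_{1,s},\dots,\Phi_{r,s}\in\mathcal B_s$ with the following properties. The values $\Phi_{i,s}(x)$ are holomorphic in $s$, the norms $\|\Phi_{i,s}\|_s$ are bounded on $\Omega$, and every $s$-admissible $f$ satisfies
\[
 f=\sum_{i=1}^rf(x_i)\,\Phi_{i,s}.
\]
\end{lemma}

\begin{proof}
Choose a mollifier $k$ with $|\hat k|\ge\frac12$ on $\Omega$ and put $R_s=\hat k(s)^{-1}k$. Let $m$ be the largest number of factors in any $\Pi_{\alpha,t}(s)$. We use three parameters $t>0$, $T\ge mt$ and $\eta\in(0,1)$, to be fixed at the end. The constants below are independent of these parameters and of $s\in\Omega$.

By \eqref{eq:siegel} there is a Borel set $F\subset\mathcal C\mathcal S$ that meets each $\Gamma$-orbit exactly once, and we identify $M$ with $F$. The set of $H\in\fa^+$ with $\alpha(H)\le T$ for all $\alpha$ is compact. So $F$ has a finite Borel partition into non-empty sets $B_1,\dots,B_r$ of diameter at most $\eta$ and sets
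\[
 F_{\kappa,\alpha}\subset\{\kappa w\exp(H)x_0 : w\in\omega,\ H\in\fa^+,\ \alpha(H)\ge T\}.
\]
Pick $x_i\in B_i$. For $f\in\mathcal B_s$ define
\[
 S_sf(y)=
 \begin{cases}
  R_sf(y)-R_sf(x_i), & y\in B_i,\\[2pt]
  \big[R_sf(y)-(R_sf)_{\kappa,\alpha}(x)\big]+\big(1-\Pi_{\alpha,t}(s)\big)f_{\kappa,\alpha}(x), & y=\kappa x\in F_{\kappa,\alpha}.
 \end{cases}
\]
If $f$ is $s$-admissible, then \eqref{eq:system} gives
\begin{equation}\label{eq:fixed}
 f-S_sf=\sum_{i=1}^rf(x_i)\,1_{B_i}.
\end{equation}

We claim that the parameters can be chosen so that $S_s$ has norm at most $\frac12$ on $\mathcal B_s$ for all $s\in\Omega$. Put $\sigma=\re s+\varepsilon$ and let $|f|\le W^\sigma$. We estimate the three expressions in the definition of $S_sf$.

First, \eqref{eq:smooth} and Lemma \ref{lem:height}(a) give $|R_sf(y)-R_sf(x_i)|\le C\eta\,W(y)^\sigma$ for $y\in B_i$.

Next let $y=\kappa x\in F_{\kappa,\alpha}$ with $x=w\exp(H)x_0$ as above. The constant term is an average over $u$ in a fixed compact subset of $U_\alpha$, and then $w^{-1}uw$ also stays in a compact subset of $U_\alpha$. Every root occurring in $\fu_\alpha$ is at least $\alpha(H)\ge T$ at $H$. Therefore
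\[
 d(ux,x)=d\big(\exp(-H)\,w^{-1}uw\,\exp(H)x_0,\,x_0\big)\le Ce^{-T},
\]
and as before $|R_sf(y)-(R_sf)_{\kappa,\alpha}(x)|\le Ce^{-T}W(y)^\sigma$.

Finally, on $\Omega$ both $\re s$ and $1-\re s$ are at most $\sigma-\frac\varepsilon2$. Expanding the product, we see that $1-\Pi_{\alpha,t}(s)$ is a sum of fewer than $2^m$ terms $a\,\tau_{\alpha,t}^l$ with
\[
 1\le l\le m,\qquad |a|\le e^{ltd_\alpha(\sigma-\varepsilon/2)} .
\]
The number $\tau_{\alpha,t}^lf_{\kappa,\alpha}(x)$ is an average of values of $f$ on $\kappa N\omega\exp(H-ltH_\alpha)x_0$. We have $H-ltH_\alpha\in\fa^+$ because $T\ge mt$, so Lemma \ref{lem:height}(b) bounds this average by $Ce^{-ltd_\alpha\sigma}W(y)^\sigma$. Hence $|(1-\Pi_{\alpha,t}(s))f_{\kappa,\alpha}(x)|\le Ce^{-t\varepsilon/2}W(y)^\sigma$.

Altogether $\|S_s\|\le C(\eta+e^{-T}+e^{-t\varepsilon/2})$, which proves the claim. Now put
\[
 \Phi_{i,s}=(1-S_s)^{-1}1_{B_i}=\sum_{n\ge0}S_s^n1_{B_i}.
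\]
These functions are linearly independent because the $1_{B_i}$ are. Their norms are bounded on $\Omega$, and \eqref{eq:fixed} gives the expansion of $f$. For fixed $y$, the number $S_sf(y)$ is a finite combination, with coefficients holomorphic in $s$, of integrals of $f$ against compactly supported measures that do not depend on $s$. By induction each $S_s^n1_{B_i}(y)$ is holomorphic in $s$, and so is the uniformly convergent sum $\Phi_{i,s}(y)$.
\end{proof}

Linear algebra now carries solutions from the half-plane of convergence to the parameters we need.

\begin{proposition}\label{prop:main}
Let $\re s_0\ge\frac12$ and $\varepsilon\in(0,1)$. For $s$ in a neighborhood of $s_0$ there are smooth functions $f_s$ on $M$, pointwise holomorphic in $s$, such that $f_{s_0}\ne0$ and
\[
 \Delta f_s=\lambda(s)f_s,\qquad |f_s|+|\nabla f_s|\le CW^{\re s+\varepsilon},
\]
with $C$ independent of $s$.
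\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:finite} to an open rectangle $\Omega$, with sides parallel to the axes, that contains $s_0$ and a real number greater than $\dim V$. Insert $f=\sum_iz_i\Phi_{i,s}$ into \eqref{eq:system} and evaluate at all points of $X$. This shows that $f$ is $s$-admissible exactly when $z\in\C^r$ solves a certain infinite homogeneous linear system. The coefficients of the system belong to the integral domain $\mathcal O(\Omega)$ of holomorphic functions on $\Omega$.

On the smaller rectangle $\Omega'=\{s\in\Omega:\re s>\dim V\}$ the system has the holomorphic solution $(E_s(x_i))_i$, by Lemmas \ref{lem:eisenstein} and \ref{lem:finite}. This solution is not zero, since $E_s>0$ for real $s$. Hence all $r\times r$ minors of the system vanish on $\Omega'$, and by the identity theorem they vanish on $\Omega$. Thus the system has rank less than $r$ over the fraction field of $\mathcal O(\Omega)$. Clearing denominators, we obtain a non-zero solution $z\in\mathcal O(\Omega)^r$. After dividing by a power of $s-s_0$ we have $z(s_0)\ne0$.

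Put $f_s=\sum_iz_i(s)\Phi_{i,s}$. It is $s$-admissible, $\|f_s\|_s$ is bounded near $s_0$, and $f_{s_0}\ne0$ by linear independence. Take a kernel $k$ with $\hat k(s_0)\ne0$. Near $s_0$ the identity $f_s=\hat k(s)^{-1}kf_s$ and \eqref{eq:smooth} give smoothness and the bound. Moreover $\Delta f_s=\hat k(s)^{-1}(\Delta_xk)f_s=\lambda(s)f_s$.
\end{proof}

\subsection{$\boldsymbol{L^p}$ spectrum}

The substitution $z=\|\rho_{\bQ}\|(2s-1)$ shows that for $1\le p\le2$
\begin{equation}\label{eq:region}
 \mathcal P_{M,p}(\rho_{\bQ})=\big\{\lambda(s):\tfrac12\le\re s\le\tfrac1p\big\}.
\end{equation}
If $p<2$, the interior corresponds to $\frac12\le\re s<\frac1p$ and is dense in the region.

\begin{theorem}\label{thm:spectrum}
Let $\bQ$ be any proper rational parabolic subgroup of $\bG$.
\begin{itemize}
\item[\textup{(a)}] For $1\le p<2$, every interior point of $\mathcal P_{M,p}(\rho_{\bQ})$ is an eigenvalue of $\DMp$.
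\item[\textup{(b)}] For $2\le p<\infty$, the eigenvalues of $\DMp$ form a discrete subset of $[0,\infty)$.
\item[\textup{(c)}] For $1\le p<\infty$, the spectrum $\sigma(\DMp)$ contains $\mathcal P_{M,p}(\rho_{\bQ})$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\frac12\le\re s_0<\frac1p$, and apply Proposition \ref{prop:main} with $\varepsilon<\frac1p-\re s_0$. By Lemma \ref{lem:height}(c), both $f_{s_0}$ and $|\nabla f_{s_0}|$ lie in $L^p(M)$. By Lemma \ref{lem:domain}, $f_{s_0}$ is an eigenfunction of $\DMp$ with eigenvalue $\lambda(s_0)$.

(b) We argue as in \cite{JW2}. The operator $\DMp$ is a restriction of the non-negative self-adjoint operator $\Delta_{M,2}$, and on an arithmetic quotient the eigenvalues of $\Delta_{M,2}$ have no finite accumulation point \cite{BG,Mu}.

(c) For $p<2$ this follows from (a), because the spectrum is closed. For $p>2$ it follows by duality. For $p=2$ we use Shnol's device of damping a slowly growing eigenfunction. Let $\lambda=\lambda(s_0)$ with $\re s_0=\frac12$, and put $\psi=k(\log W)$ for a mollifier $k$. Since $\log W$ is Lipschitz, $\psi-\log W$, $\nabla\psi$ and $\Delta\psi$ are bounded. Given $\varepsilon$, take $f_{s_0}$ from Proposition \ref{prop:main} and put $g=e^{-2\varepsilon\psi}f_{s_0}\ne0$. Then $g$, $\nabla g$ and $\Delta g$ are $O(W^{1/2-\varepsilon})$, so $g\in\dom(\Delta_{M,2})$ by Lemma \ref{lem:domain}. The equation $(\Delta-\lambda)(e^{2\varepsilon\psi}g)=0$ reads
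\[
 (\Delta-\lambda)g=4\varepsilon\,\nabla\psi\cdot\nabla g+\big(4\varepsilon^2|\nabla\psi|^2-2\varepsilon\Delta\psi\big)g .
\]
In $L^2$ norms we have $\|\nabla g\|^2=\langle\Delta g,g\rangle$, and hence $\|\nabla g\|\le\|g\|+\|\Delta g\|$. It follows that
\[
 \|(\Delta-\lambda)g\|\le C\varepsilon\big(\|g\|+\|(\Delta-\lambda)g\|\big),
\]
where $C$ depends only on $\psi$ and $\lambda$. Letting $\varepsilon\to0$ we conclude that $\lambda\in\sigma(\Delta_{M,2})$.
\end{proof}

\section{Heat dynamics}

\subsection{Chaotic semigroups}

We use the terminology of \cite{DSW,BM}.

\begin{definition}
Let $T(t)$ be a strongly continuous semigroup on a Banach space. A vector $f$ is \emph{periodic} if $T(t)f=f$ for some $t>0$. The semigroup is \emph{chaotic} if it has a dense orbit and its periodic vectors are dense. It is \emph{subspace chaotic} if its restriction to some non-zero closed invariant subspace is chaotic.
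\end{definition}

\subsection{Dynamics of the $\boldsymbol{L^p}$ heat semigroup}

\begin{theorem}\label{thm:dynamics}
Put $c_p=\frac4p\big(1-\frac1p\big)\min_{\bQ\ne\bG}\|\rho_{\bQ}\|^2$.
\begin{itemize}
\item[\textup{(a)}] For $1\le p<2$ and $c>c_p$, the semigroup $e^{-t(\DMp-c)}$ is subspace chaotic.
\item[\textup{(b)}] For $2\le p<\infty$, there is no $c\in\R$ for which it is subspace chaotic.
\end{itemize}
\end{theorem}

\begin{proof}
Write $T(t)=e^{-t(\DMp-c)}$.

(a) We apply the argument of \cite{GS,DSW,BM} to the family $f_s$. Let $\bQ$ attain the minimum. Then $c>\lambda(\frac1p)$, so $c$ is an interior point of the region \eqref{eq:region}, say $c=\lambda(s_0)$ with $\frac12\le\re s_0<\frac1p$. Apply Proposition \ref{prop:main} with $\varepsilon<\frac1p-\re s_0$. On a small open disc $D$ about $s_0$, the functions $f_s$ and $|\nabla f_s|$ are dominated by a single function $CW^\sigma$ with $\sigma<\frac1p$. Hence $s\mapsto\int_Mf_s\varphi$ is holomorphic on $D$ for each $\varphi\in L^{p'}(M)$. By Lemma \ref{lem:domain},
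\[
 T(t)f_s=e^{t\mu(s)}f_s,\qquad \mu(s)=c-\lambda(s).
\]
The closed span $\mathcal V$ of $\{f_s:s\in D\}$ in $L^p(M)$ is thus invariant and non-zero.

If a set $Z\subset D$ has an accumulation point in $D$, then the $f_s$ with $s\in Z$ span a dense subspace of $\mathcal V$, by the identity theorem and the Hahn--Banach theorem. The map $\mu$ is open and $\mu(s_0)=0$, so this applies to the three subsets of $D$ on which $\mu\in\sqrt{-1}\,\Q$, $\re\mu<0$ and $\re\mu>0$. Call the resulting dense subspaces $\mathcal V_0$, $\mathcal V_-$ and $\mathcal V_+$.

All vectors in $\mathcal V_0$ are periodic. Let $u\in\mathcal V_-$ and $v\in\mathcal V_+$. As $t\to\infty$ we have $T(t)u\to0$, and $v=T(t)v_t$ with $v_t\in\mathcal V_+$, $v_t\to0$. Thus $u+v_t\to u$ and $T(t)(u+v_t)\to v$. Consequently, for every non-empty open $O\subset\mathcal V$, the vectors whose orbits meet $O$ form a dense open subset of $\mathcal V$. Since $\mathcal V$ is separable, Baire's theorem yields a dense orbit.

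(b) A periodic vector lies in $L^2(M)$. For $t>0$ the equation $e^{-t(\lambda-c)}=1$ has the single real solution $\lambda=c$. By the spectral theorem, a periodic vector therefore belongs to $\ker(\Delta_{M,2}-c)$ and is fixed by the whole semigroup. If such vectors are dense in a closed subspace $\mathcal V\ne\{0\}$, then $T(t)$ is the identity on $\mathcal V$ and has no dense orbit there.
\end{proof}

\end{document}
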